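\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}

\newcommand{\KO}{\mathbf{K}_0}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\is}{\simeq}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\title[UNIT-REGULARITY OF SEMIARTINIAN REGULAR RINGS]
{UNIT-REGULARITY OF SEMIARTINIAN REGULAR RINGS. A SHORT PROOF OF THE BACCELLA--SPINOSA THEOREM.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Baccella and Spinosa characterizes unit-regularity of a semiartinian regular ring in two ways: by direct finiteness of all its factor rings, and by the existence of a natural basis of its Grothendieck group indexed by the simple modules. A short proof of the whole theorem is given. It is shown that a failure of cancellation of least Loewy height yields both a primitive factor ring which is not directly finite and a linear relation among the natural generators of $\KO$.
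\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Factor rings of a unit-regular ring are directly finite, and Problem 3 of Goodearl's book \cite{G} asks about the converse for Von Neumann regular rings. When the ring $R$ is also semiartinian, the question is tied to the structure of $\KO(R)$. Each simple module $U$ is then the top Loewy factor of a finitely generated projective module $A_U$. Baccella and Ciampella \cite{BC} proved that the classes $[A_U]$ generate $\KO(R)$, and that they do so freely if $R$ is unit-regular. Baccella and Spinosa, who call a basis of this form a \emph{simp-basis}, then showed that unit-regularity of $R$, direct finiteness of all factor rings of $R$ and the existence of a simp-basis are all equivalent \cite[Theorem 1.8]{BS}.

Their proof, the only one we know of, treats the two converses by separate methods. To pass from a simp-basis to direct finiteness, they compute the kernel of $\KO(R)\to\KO(R/J)$ for an arbitrary ideal $J$, after adapting the basis to $J$. To pass from direct finiteness to unit-regularity, they study finite rank perturbations of linear transformations, use them to lift units along the Loewy chain, and apply Vaserstein's criterion within an induction over corner rings. There are five transfinite inductions in all, and the existence of a simp-basis in the unit-regular case is quoted from \cite{BC}.

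In this note both converses come from one argument. If $R$ is not unit-regular, then $C\oplus P\is R\is C\oplus Q$ for some modules with $P\not\is Q$. Choose $P$ and $Q$ as low in the Loewy chain as possible. Then some simple module $U$ has different multiplicities in $P$ and $Q$ at the top level. This one inequality shows that $R/r_R(U)$ is not directly finite, and also that $[A_U]$ occurs in a linear relation. No units are lifted, and neither corner rings nor Grothendieck groups of factor rings appear. We prove the result of \cite{BC} as well, so that only three textbook facts on regular rings are quoted.

Our contribution is this minimal counterexample argument; the tools are known. Lemma \ref{lem lift} is a case of \cite[Proposition 2.19]{G}, and Lemma \ref{lem layer} is standard. Lemma \ref{lem lead} is the generation theorem of \cite{BC} with the leading coefficients recorded, and the comparison which proves it is also made in the proofs of \cite[Proposition 1.1 and Theorem 3.4]{BS}. No novelty is claimed for the implications that start from unit-regularity. The difference of our two multiplicities is a form of the Fredholm index, which underlies \cite[Lemmas 1.2--1.4]{BS} and the earlier work of Menal and Moncasi \cite{MM} on lifting units.

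All rings have an identity, modules are right modules, and $r_R(U)$ is the annihilator of $U$. We write $\FP_R$ for the class of finitely generated projective $R$-modules and $[P]$ for the class of $P\in\FP_R$ in $\KO(R)$. Thus $[P]=[Q]$ means that $C\oplus P\is C\oplus Q$ for some $C\in\FP_R$.

\section{Cancellation along the Loewy chain.}

A ring $R$ is \emph{regular} if each $a\in R$ satisfies $a=aua$ for some $u\in R$, and \emph{unit-regular} if $u$ can always be taken to be a unit. It is \emph{directly finite} if $ab=1$ implies $ba=1$. We use the following facts about a regular ring $R$; the last two go back to Ehrlich \cite{E} and Handelman \cite{H}.
\begin{enumerate}
\item[(F1)] A finitely generated submodule of a projective $R$-module is a direct summand \cite[Theorem 1.11]{G}.
\item[(F2)] If $R$ is unit-regular and $C,P,Q\in\FP_R$, then $C\oplus P\is C\oplus Q$ implies $P\is Q$ \cite[Theorem 4.5]{G}.
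\item[(F3)] If $C\oplus P\is R_R\is C\oplus Q$ always implies $P\is Q$, then $R$ is unit-regular \cite[Theorem 4.1]{G}.
\end{enumerate}

\begin{lem}\label{lem lift}
Let $J$ be an ideal of a regular ring $R$ and let $P,Q\in\FP_R$ satisfy $P/PJ\is Q/QJ$. Then there are $D,P',Q'\in\FP_R$ with
\[
P\is D\oplus P',\qquad Q\is D\oplus Q',\qquad P'=P'J,\qquad Q'=Q'J.
\]
\end{lem}
\begin{proof}
Since $P$ is projective, the given isomorphism is induced by a map $f\colon P\to Q$. Put $D=f(P)$ and $P'=\Ker(f)$. By (F1) we can write $Q=D\oplus Q'$. Hence $D$ is projective, and $P'$ is a direct summand of $P$ with complement isomorphic to $D$. The map $P/PJ\to Q/QJ$ induced by $f$ therefore has kernel $P'/P'J$ and cokernel $Q'/Q'J$, so both are zero.
\end{proof}

From now on $R$ is regular and \emph{semiartinian}. The latter means that $R$ is a term of its Loewy chain of ideals, defined by $L_0=0$, by $L_{\alpha+1}/L_\alpha=\Soc(R/L_\alpha)$ and by taking unions at limit ordinals. The \emph{height} $h(M)$ of a module $M$ is the least ordinal $\alpha$ with $M=ML_\alpha$. It is a successor if $M$ is nonzero and finitely generated, and $h(M\oplus N)=\max\{h(M),h(N)\}$. Fix a set $\Simp_R$ containing one simple module from each isomorphism class, and put
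\[
\Simp_\alpha=\{U\in\Simp_R\mid h(U)=\alpha+1\}.
\]
Thus $U\in\Simp_R$ belongs to $\Simp_\alpha$ exactly when $UL_\alpha=0\ne UL_{\alpha+1}$.

\begin{lem}\label{lem layer}
Up to isomorphism, the members of $\Simp_\alpha$ are the minimal right ideals of $R/L_\alpha$. If $P\in\FP_R$ and $h(P)\le\alpha+1$, there are unique non-negative integers $m_U(P)$, almost all zero, such that
\begin{equation}\label{eq top}
P/PL_\alpha\is\bigoplus_{U\in\Simp_\alpha}U^{m_U(P)}.
\end{equation}
Moreover, if $U\in\Simp_\alpha$ and $J=r_R(U)$, then
\begin{equation}\label{eq prim}
P/PJ\is U^{m_U(P)}.
\end{equation}
\end{lem}
\begin{proof}
Let $V$ range over the minimal right ideals of $R/L_\alpha$; their sum is $L_{\alpha+1}/L_\alpha$. Regularity gives $V=V^2$, so $h(V)=\alpha+1$. Conversely, if $U\in\Simp_\alpha$, then $UV\ne0$ for some $V$, and every such $V$ is isomorphic to $U$ through a map $v\mapsto uv$. This proves the first assertion.

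As $P=PL_{\alpha+1}$, the finitely generated module $P/PL_\alpha$ is a sum of images of the modules $V$, which gives \eqref{eq top}. Finally, $L_\alpha\subseteq J$. If $V\not\is U$, then $UV=0$, that is $V\subseteq J/L_\alpha$, and so $V=V^2=VJ$. Reducing \eqref{eq top} modulo $J$ thus leaves only the copies of $U$.
\end{proof}

For each $\alpha$ and each $U\in\Simp_\alpha$, fix any $A_U\in\FP_R$ such that
\[
h(A_U)=\alpha+1\quad\text{and}\quad A_U/A_UL_\alpha\is U.
\]
Such a module exists: by Lemma \ref{lem layer} and regularity, $U\is(eR+L_\alpha)/L_\alpha\is eR/eL_\alpha$ for an idempotent $e\in L_{\alpha+1}$, and $eR$ will do. The families $(A_U)$ obtained in this way are the \emph{complete and irredundant} sets of \emph{eventually simple} modules of \cite{BS}. A \emph{simp-basis} is a basis of the abelian group $\KO(R)$, indexed by $\Simp_R$, of the form $([A_U])_{U\in\Simp_R}$ for some such family.

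Let $G_\alpha$ be the subgroup of $\KO(R)$ generated by the $[A_U]$ with $h(U)\le\alpha$.

\begin{lem}\label{lem lead}
If $P\in\FP_R$ and $h(P)\le\alpha+1$, then
\begin{equation}\label{eq lead}
[P]-\sum_{U\in\Simp_\alpha}m_U(P)[A_U]\in G_\alpha.
\end{equation}
In particular $[P]\in G_{\alpha+1}$, and the classes $[A_U]$, for $U\in\Simp_R$, generate $\KO(R)$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. Put $Q=\bigoplus_{U\in\Simp_\alpha}A_U^{m_U(P)}$, so that $P/PL_\alpha\is Q/QL_\alpha$. By Lemma \ref{lem lift} we have $[P]-[Q]=[P']-[Q']$, where $P',Q'\in\FP_R$ have height at most $\alpha$. Each of $P',Q'$ is zero or has height $\beta+1$ for some $\beta<\alpha$. In the second case its class lies in $G_{\beta+1}\subseteq G_\alpha$ by induction. Hence $[P]-[Q]\in G_\alpha$.
\end{proof}

We can now prove the theorem of Baccella and Spinosa.

\begin{theo}\label{theo main}
For a semiartinian regular ring $R$, the following are equivalent:
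\begin{enumerate}
\item $R$ is unit-regular.
\item All factor rings of $R$ are directly finite.
\item $\KO(R)$ is a free abelian group and has a simp-basis.
\end{enumerate}
\end{theo}
\begin{proof}
(1)$\Rightarrow$(2). Unit-regularity passes to factor rings. If $ab=1$ and $a=aua$ with $u$ a unit, then $au=auab=ab=1$. So $a$ is a unit and $ba=1$.

(1)$\Rightarrow$(3). By Lemma \ref{lem lead} only independence has to be checked. Suppose that $\sum_V k_V[A_V]=0$ is a nontrivial relation, and put
\[
P=\bigoplus_{k_V>0}A_V^{k_V},\qquad Q=\bigoplus_{k_V<0}A_V^{-k_V}.
\]
Then $[P]=[Q]$, so $P\is Q$ by (F2). Take $U$ of largest height $\alpha+1$ subject to $k_U\ne0$. Reduction modulo $L_\alpha$ gives $k_U=m_U(P)-m_U(Q)=0$, a contradiction.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). Suppose that $R$ is not unit-regular; we show that (2) and (3) both fail. By (F3) there are $C,P,Q\in\FP_R$ with
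\begin{equation}\label{eq bad}
C\oplus P\is R\is C\oplus Q\quad\text{and}\quad P\not\is Q.
\end{equation}
Choose them with $h(P\oplus Q)$ least. Since $P\oplus Q\ne0$, this height is a successor $\alpha+1$. If we had $P/PL_\alpha\is Q/QL_\alpha$, then Lemma \ref{lem lift} would give a triple $C\oplus D,\,P',\,Q'$ which again satisfies \eqref{eq bad} and has $h(P'\oplus Q')\le\alpha$. So $P/PL_\alpha\not\is Q/QL_\alpha$ and, after exchanging $P$ and $Q$ if necessary, there is $U\in\Simp_\alpha$ with
\[
k=m_U(P)-m_U(Q)>0.
\]

Reduce \eqref{eq bad} modulo $J=r_R(U)$. By \eqref{eq prim} we obtain
\[
R/J\is C/CJ\oplus U^{m_U(P)}\is C/CJ\oplus U^{m_U(Q)}\oplus U^k\is R/J\oplus U^k.
\]
Thus the module $R/J$ has a split surjective endomorphism with nonzero kernel. Its endomorphism ring, which is $R/J$, is therefore not directly finite, and (2) fails.

On the other hand \eqref{eq bad} gives $[P]=[Q]$. Subtracting the formulas \eqref{eq lead} for $P$ and $Q$, we obtain
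\[
\sum_{V\in\Simp_\alpha}\bigl(m_V(P)-m_V(Q)\bigr)[A_V]\in G_\alpha.
\]
The generators of $G_\alpha$ are indexed by simple modules outside $\Simp_\alpha$, so this is a linear relation in which $[A_U]$ has coefficient $k\ne0$. As the family $(A_V)$ was arbitrary, (3) fails.
\end{proof}

\begin{re}
The ideal $J$ in the proof is right primitive, so it suffices to test condition (2) on the right primitive factor rings. Also, the proof of (1)$\Rightarrow$(3) applies to every choice of the modules $A_U$. Hence if one choice gives a simp-basis then all do, which is \cite[Proposition 1.1(3)]{BS}.
\end{re}

\end{document}
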